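\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\St}{\mathcal{A}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Nonlinear Growth of the $\Z_2$-Index Under Iterated Joins and the Embedding Dimension of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parsa discovered that a join of two complexes can embed into the Euclidean space of twice its dimension although neither factor does. We study the embedding dimension of a join of arbitrarily many complexes with non-zero van Kampen obstructions. If each obstruction is either odd or divisible by 4, we determine this dimension up to one: every factor of the second kind saves a dimension. If obstructions divisible by 2 but not by 4 are allowed, a correction term appears, and we prove that it is sublinear but unbounded. In particular, there is a contractible 3-dimensional polyhedron whose $N$-th Cartesian power has embedding dimension $5N+c(N)$, where $c(N)\to\infty$ and $c(N)/N\to 0$.

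The correction cannot be seen by Smith classes, and we work with Euler classes in stable cohomotopy instead. The same results show that the $\Z_2$-index of a join can fall short of its expected value by an arbitrarily large amount.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{embedding dimension} $e(K)$ of a finite simplicial complex $K$ is the least $m$ for which there is a continuous injection $|K|\to\R^m$. If $K$ has dimension $d$ then $e(K)\le 2d+1$, with equality when the van Kampen obstruction $\theta(K)$ is non-zero. For $d\ne2$ this is the only way in which equality can occur. This paper is about the following question.

\begin{question}\label{q}
Let $K_1,\ldots,K_N$ be complexes with non-zero van Kampen obstructions. What is the embedding dimension of the join $K_1*\cdots*K_N$?
\end{question}

The classical answer concerns skeleta of simplices. If each $K_i$ is the $d_i$-skeleton of the $(2d_i+2)$-simplex, then the join does not embed into twice its dimension, so general position gives the best embedding \cite{Gru69}. The same holds whenever all the obstructions are non-zero modulo 2 \cite{BKK02,Par21}.

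Melikhov \cite{Mel09} constructed, in each dimension $d\ge2$, a complex $P$ whose obstruction is non-zero but vanishes modulo 2. It is obtained from the $d$-skeleton of the $(2d+2)$-simplex by cutting a small disk out of one top simplex and attaching it again by a map of degree 2. We call these the \textit{Melikhov complexes}. Parsa \cite{Par21} proved that $P*P$ does embed into twice its dimension, and that the same is true for any two complexes whose obstructions vanish modulo 2. A short geometric proof was then given in \cite{Mel22}. These results save one dimension. They do not say whether the savings accumulate when there are many factors. They also rest on the completeness of a single cohomology class, which is lost below twice the dimension.

To state our answer we need some terminology. The class $\theta(K)$ has order at most 2, but it may be divisible in the group where it lies. A $d$-dimensional complex $K$ with $\theta(K)\neq0$ is called \textit{odd} if $\theta(K)$ is not divisible by 2, \textit{singly even} if it is divisible by 2 but not by 4, and \textit{doubly even} if it is divisible by 4. All three kinds occur \cite{Mel09,Par21}. Put $h(K)=2d+2$ if $K$ is odd, and $h(K)=2d+1$ otherwise.

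The \textit{index} $\ind(Y)$ of a free $\Z_2$-complex $Y$ is the least $m$ such that $Y$ maps equivariantly to the antipodal sphere $S^m$. Let $X$ be the antipodal circle with two disks attached by maps of degree 2 and exchanged by the action. We define $c(0)=0$ and
$$c(N)=\ind(X^{*N})-(2N-1),$$
where $X^{*N}$ is the join of $N$ copies of $X$.

\begin{theorem}\label{t:embed}
Let $K_1,\ldots,K_N$ be complexes of positive dimensions with non-zero van Kampen obstructions, $n$ of which are singly even. Let $K=K_1*\cdots*K_N$ and $w=\sum_i h(K_i)$.
\begin{enumerate}
\item We always have $e(K)\ge w-1$.
\item If $n\le1$, then $e(K)\le w$.
\item In general, $e(K)\le w+c(n)$.
\item If all the $K_i$ are Melikhov complexes, then $e(K)=w-1+c(N)$.
\end{enumerate}
The upper bounds are realized by PL embeddings.
\end{theorem}

So each even factor saves one dimension, up to an error governed by the single function $c$. One has $c(1)=c(2)=1$, the second equality being Parsa's theorem for $P*P$. In view of statement (2) one might expect $c$ to be bounded. It is not.

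\begin{theorem}\label{t:growth}
We have $c(N)=o(N)$, and for every $N\ge1$
$$c(N)>\Big(\tfrac14\log_2N\Big)^{1/3}-2.$$
\end{theorem}

We mention two consequences. The first concerns Menger's problem on embeddings of products. M.~Skopenkov \cite{Sko03} computed the embedding dimension of every product of connected graphs. For the powers of one graph the values form an arithmetic progression. No such formula is possible in dimension three.

\begin{corollary}\label{c:product}
Let $Q$ be the cone over a 2-dimensional Melikhov complex. Then $e(Q^N)=5N+c(N)$. In particular, $e(Q^N)$ does not stay within a bounded distance of any linear function of $N$.
\end{corollary}

The second concerns two factors. One always has $\ind(Y*Y')\le\ind(Y)+\ind(Y')+1$. Csorba found an example in which the two sides differ by one, and asked whether the difference can be arbitrarily large \cite[Section 3.7]{Cso05}. Daneshpajouh \cite{Dan26} answered the analogous question for finite groups that are neither cyclic of prime power order nor generalized quaternion. For non-additivity of cohomological indices see \cite{GG21,Par21}.

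\begin{corollary}\label{c:defect}
For every $b$ there are a finite free $\Z_2$-complex $Y$ and a finite simplicial complex $L$ with $\ind(Y*Y)\le 2\ind(Y)+1-b$ and $e(L*L)\le 2e(L)+1-b$.
\end{corollary}

Our answer to Question~\ref{q} is incomplete in two respects. We do not determine the order of growth of $c$, and under the hypothesis of statement (2) we do not decide between the values $w-1$ and $w$.\\

\paragraph{\textbf{Method of Proof}}
The dimensions in Theorem~\ref{t:embed} lie in the metastable range. There, embeddability is decided by an Euler class in stable cohomotopy, which is Melikhov's extraordinary van Kampen obstruction \cite{Mel09}. In this language joins become smash products. An even factor contributes a sphere smashed with a small equivariant spectrum $R_2$ or $R_4$.

The difference between 2 and 4 comes from the classical fact that the identity of the Moore spectrum $S/2$ has order 4. Because of it, an equivariant form of $S/2$ absorbs any number of factors $R_4$. It absorbs the factors $R_2$ only after smashing with complex cobordism. We remove complex cobordism at a cost of $o(N)$ dimensions by using the asymptotic form of the nilpotence theorem, due to Hopkins and Smith.\\

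\paragraph{\textbf{Sketch of the Proof of Theorem~\ref{t:growth}, Lower Bound}}
A bound $c(N)\le c$ amounts to an equivariant map from $R_2^{\wedge N}$ to a $c$-dimensional representation sphere. Forget the action. We show that a map to a sphere which extends over very many additional factors $S/2$ must have high Adams filtration. So after discarding most of the factors, our map is trivial to any prescribed order. An equivariant map that is non-equivariantly trivial can be pushed into the equator of the sphere. Doing this $c+1$ times gives a contradiction.

The non-equivariant statement is a finite relative of Ravenel's theorem that his Thom spectra $X(n)$, $n\geq2$, have no essential maps to the sphere \cite{Rav84}. It is also close to Davis's theorem that multiplication by $h_i$, for $i$ large, is injective on a fixed bidegree of the cohomology of the Steenrod algebra \cite{Dav81}. We give a direct proof with explicit bounds.\\

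\paragraph{\textbf{Organization of the Paper}}
Section~\ref{s:prelim} sets up the stable version of the index. In Section~\ref{s:joins} we study it on iterated joins and prove Theorem~\ref{t:growth}. Theorem~\ref{t:embed} and the corollaries are proved in Section~\ref{s:embed}. One calculation over the Steenrod algebra is postponed to Section~\ref{s:calc}. We close with some remarks and questions.

\section{The Stable Index of a $\Z_2$-Complex}\label{s:prelim}

\paragraph{\textbf{Convention}}
We write $G=\Z_2$. A \textit{$G$-spectrum} is a spectrum with an action of $G$, that is, an object of the symmetric monoidal stable $\infty$-category $\mathrm{Fun}(BG,\mathrm{Sp})$. Homotopy classes of equivariant maps are denoted by $[-,-]^G$. Ordinary spectra carry the trivial action. The word \textit{underlying} means that the action is forgotten.

\subsection{The Euler Class}
Let $\sigma$ be the sign representation. There is a cofiber sequence
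\begin{equation}\label{e:cof}
G_+\xrightarrow{\ \varepsilon\ }S^0\xrightarrow{\ a\ }S^\sigma ,
\end{equation}
and the underlying map of $a$ is null. For $f:E\to F$ we write $af$ for $a\wedge f:E\to S^\sigma\wedge F$. In particular we have the maps $a^m:S^0\to S^{m\sigma}$. The spheres $S^{m\sigma}$ are invertible under the smash product.

A $G$-spectrum of the form $G_+\wedge E$ is called \textit{induced}. Since $G$ is finite, both $[G_+\wedge E,F]^G$ and $[E,G_+\wedge F]^G$ are isomorphic to the group $[E,F]$ of underlying maps. The identity of $S^0$ corresponds to the transfer $\mathrm{tr}:S^0\to G_+$, and $\varepsilon\circ\mathrm{tr}$ has underlying degree 2.

\begin{lemma}\label{l:a}
\begin{enumerate}
\item If $E$ is induced, then $af=0$ for every $f:E\to F$.
\item If the underlying map of $f:E\to S^\sigma\wedge F$ is null, then $f=ag$ for some $g:E\to F$.
\item Let $g,g':S^0\to S^{j\sigma}$ satisfy $ag=ag'$. If $j\ge1$ then $g=g'$. If $j=0$ then the underlying degrees of $g$ and $g'$ have the same parity.
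\end{enumerate}
\end{lemma}

\begin{proof}
A map out of an induced spectrum is null if its underlying map is null, which gives (1). For (2), smash the dual $S^{-\sigma}\to S^0\to G_+$ of (\ref{e:cof}) with $S^\sigma\wedge F$. For (3), the difference $g-g'$ lifts by (\ref{e:cof}) to $[S^0,G_+\wedge S^{j\sigma}]^G=\pi_0(S^j)$. This group is zero for $j\ge1$ and is generated by the transfer for $j=0$.
\end{proof}

\begin{definition}
Let $E$ be a $G$-spectrum equipped with a map $u:S^0\to E$, called its \textit{unit}. The \textit{stable index} $\ell(E)$ is the least $m\ge0$ such that $a^m$ factors through $u$.
\end{definition}

If $a^m$ factors through $u$, so does every higher power of $a$. A unit-preserving map $E\to E'$ gives $\ell(E)\le\ell(E')$. The unit of $E\wedge E'$ is the smash product of the units, so $\ell(E\wedge E')\le\ell(E)+\ell(E')$. The unit of $S^{m\sigma}$ is $a^m$.

For a finite free $G$-complex $Y$ let $\widetilde Y$ be the cofiber of $Y_+\to S^0$, with its evident unit. This is the one-point compactification of the open cone over $Y$. The cone over a join is the product of the cones, and therefore
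$$\widetilde{Y*Y'}\cong\widetilde Y\wedge\widetilde{Y'},\qquad \widetilde{S^{m-1}}\cong S^{m\sigma},$$
compatibly with the units.

\begin{lemma}\label{l:euler}
We have $\ell(\widetilde Y)\le\ind(Y)+1$. Conversely, if $\ell(\widetilde Y)\le m$ and $\dim Y\le 2m-3$, then $\ind(Y)\le m-1$.
\end{lemma}

\begin{proof}
An equivariant map $Y\to S^{m-1}$ gives a unit-preserving map $\widetilde Y\to S^{m\sigma}$. For the converse, $a^m$ extends over $\widetilde Y$ exactly when the composite $Y_+\to S^0\to S^{m\sigma}$ is null. This composite is the stable cohomotopy Euler class of the sphere bundle $Y\times_GS^{m-1}\to Y/G$. An $S^{m-1}$-bundle over a complex of dimension at most $2m-3$ has a section if this class vanishes \cite[Corollary 3.4]{KW07}. A section is the same as an equivariant map $Y\to S^{m-1}$.
\end{proof}

\subsection{The Model Complexes}
For $D\ge2$ and $q\in\{2,4\}$, let $X_{D,q}$ be the antipodal sphere $S^{D-1}$ with a free pair of $D$-cells attached, one of them by a map of degree $q$. The complex $X$ of the introduction is $X_{2,2}$. Let $R_q$ be the cofiber of $q\varepsilon:G_+\to S^0$. The space $\widetilde X_{D,q}$ is $S^{D\sigma}$ with a free $(D+1)$-cell attached by degree $q$. Hence
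\begin{equation}\label{e:model}
\widetilde X_{D,q}\simeq S^{D\sigma}\wedge R_q,
\end{equation}
compatibly with the units. The underlying spectrum of $R_2$ is $S/2\vee S^1$, and its unit is the inclusion of the bottom cell of $S/2$.

\begin{lemma}\label{l:shift}
For $N\ge1$ we have $c(N)=\ell(R_2^{\wedge N})\ge1$. Moreover, $\ell(S^{h\sigma}\wedge R_2^{\wedge N})=h+c(N)$ for every $h\ge0$.
\end{lemma}

\begin{proof}
Suppose that $a^{h+j}$ extends over $S^{h\sigma}\wedge R_2^{\wedge N}$, where $j\ge0$. Since $S^{h\sigma}$ is invertible, there is $f:R_2^{\wedge N}\to S^{j\sigma}$ with $a^h(fu)=a^{h+j}$. If $j=0$, then $fu$ has odd underlying degree by Lemma~\ref{l:a}(3). This is impossible, because the underlying map of $u$ is killed by 2. So $j\ge1$, and then Lemma~\ref{l:a}(3) gives $fu=a^j$. Together with subadditivity this shows
$$\ell(R_2^{\wedge N})\ge1\quad\text{and}\quad\ell(S^{h\sigma}\wedge R_2^{\wedge N})=h+\ell(R_2^{\wedge N}).$$
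By (\ref{e:model}), the stable index of $\widetilde{X^{*N}}$ is $m=2N+\ell(R_2^{\wedge N})$. Since $\dim X^{*N}=3N-1\le2m-3$, Lemma~\ref{l:euler} gives $\ind(X^{*N})=m-1$. Thus $c(N)=\ell(R_2^{\wedge N})$.
\end{proof}

\section{The Index of Iterated Joins}\label{s:joins}

Throughout this section $A$ denotes the cofiber of $\varepsilon\circ\mathrm{tr}:S^0\to S^0$, with its evident unit. Its underlying spectrum is $S/2$. Since $a\circ\varepsilon=0$, there is a unit-preserving map $A\to S^\sigma$.

\subsection{Factors of Degree Four}

\begin{proposition}\label{p:four}
For every $k\ge0$ we have $\ell(R_4^{\wedge k})\le\ell(R_4^{\wedge k}\wedge R_2)\le1$.
\end{proposition}

\begin{proof}
The first inequality comes from the unit of $R_2$. The map $4\varepsilon\wedge A:G_+\wedge A\to A$ corresponds to four times the identity of $S/2$, which is null. So the map $A\to R_4\wedge A$ has a retraction, and by induction so does $A\to R_4^{\wedge k}\wedge A$. Since $\pi_0(S/2)=\Z/2$, the unit of $A$ extends over $R_2$. We obtain unit-preserving maps
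$$R_4^{\wedge k}\wedge R_2\to R_4^{\wedge k}\wedge A\to A\to S^\sigma.\qedhere$$
\end{proof}

\subsection{Examples}\label{ss:examples}
Lemma~\ref{l:shift} and Proposition~\ref{p:four} give $c(1)=1$. By \cite{Par21} the 5-dimensional Smith class of $X*X$ vanishes. It is the only obstruction to an equivariant map to $S^4$, so $c(2)=1$ and $c(3)\le2$. We now show that $c(3)=2$.

Suppose that $f:R_2^{\wedge3}\to S^\sigma$ extends $a$, and let $f_i:R_2\to S^\sigma$ be its restriction to the $i$-th factor. The underlying map of $f_i$ is an element of
$$[S/2\vee S^1,S^1]=\Z/2\oplus\Z.$$
It is killed by 2, because the units of the other factors are. It is not zero. Otherwise Lemma~\ref{l:a} would give a map $R_2\to S^0$ of odd degree on the bottom cell. So each $f_i$ restricts on $S/2$ to the projection onto the top cell.

Write $1,x$ for the basis of $H^*(S/2;\F)$, with $Sq^1(1)=x$. The restriction of $f$ to $(S/2)^{\wedge3}$ pulls the fundamental class of $S^1$ back to
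$$x\otimes1\otimes1+1\otimes x\otimes1+1\otimes1\otimes x.$$
Applying $Sq^2$ gives $x\otimes x\otimes x\ne0$. This cannot happen for a class pulled back from a sphere.

By Theorem~\ref{t:embed}(4), the first three join powers of a 2-dimensional Melikhov complex therefore have embedding dimensions $5$, $10$ and $16$.

\subsection{The Upper Bound}
Let $I$ be the fiber of the unit map $S^0\to MU$, and let $\tau_{\le k}$ denote Postnikov truncation. We use the following consequence of the nilpotence theorem \cite{DHS88}. See \cite{Mat18} for a proof, and \cite[Section 3.5]{Hop02} for the statement about the stable stems.

\begin{theorem*}[Hopkins--Smith]
There is a function $\nu(k)=o(k)$ such that, after localization at 2, the composite $I^{\wedge\nu(k)}\to S^0\to\tau_{\le k}S^0$ is null.
\end{theorem*}

We may assume that $\nu(k)\ge1$.

\begin{proposition}\label{p:upper}
For every $N\geq1$ we have $c(N)\le\nu(N)$.
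\end{proposition}

\begin{proof}
We use decreasingly filtered $G$-spectra $\cdots\to F_1\to F_0\to F_{-1}\to\cdots$ with the Day convolution product. Passing to the associated graded object is a symmetric monoidal functor. Let $F$ be given by $F_j=0$ for $j\ge2$, $F_1=G_+$, and $F_j=S^0$ for $j\le0$. The map $F_1\to F_0$ is $2\varepsilon$, and the later maps are identities. Then $U=F^{\otimes N}$ is a sequence
$$0=U_{N+1}\to U_N\to\cdots\to U_1\to U_0=S^0.$$
The cofiber $U_j/U_{j+1}$ is a wedge of copies of $G_+^{\wedge j}\wedge R_2^{\wedge(N-j)}$. In particular, $U_0\to U_0/U_1$ is the unit of $R_2^{\wedge N}$. For $j\ge1$, the spectrum $U_j/U_{j+1}$ is induced from a finite spectrum of dimension at most $N$.

\textit{Step 1: for $j\ge0$, the map $U_{j+1}\to U_j$ becomes null after smashing with $E=MU\wedge A$.} The underlying spectrum of $E$ is $MU/2$. Twice its identity is null, because $\pi_1(MU/2)=0$. So $2\varepsilon\wedge E$ is null, and
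$$F\wedge E\simeq(\mathbf 1\vee F')\wedge E.$$
Here $\mathbf 1$ is the unit filtered object, and $F'$ is $G_+$ in filtration 1 and zero elsewhere. Applying this to one factor at a time, we get $U\wedge E\simeq(\mathbf 1\vee F')^{\otimes N}\wedge E$.

The object $(\mathbf 1\vee F')^{\otimes N}$ is a wedge of $\mathbf 1$ and of objects of the form $F'\otimes W$. The first vanishes in positive filtration. The $j$-th term of $F'\otimes W$ is $G_+\wedge(W_{j-1}/W_j)$. Its transition maps are null, since $W_j/W_{j+1}\to W_{j-1}/W_j$ factors through $W_j/W_j$. This proves the claim.

\textit{Step 2: for $j=\nu(N)$, the restriction of $a$ to $U_j$ is null.} By Step 1, the map $U_j\wedge A\to A$ is a composite of $j$ maps that become null after smashing with $MU$. It therefore factors through $I^{\wedge j}\wedge A\to A$. Since $A$ is 2-local, the Hopkins--Smith theorem shows that the composite
$$U_j\to A\to\tau_{\le N}S^0\wedge A$$
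is null. The fiber of the second map is $N$-connected. There are no essential maps from $U_j$ to this fiber, because $U_j$ is built from induced spectra of dimension at most $N$. Hence $U_j\to A$ is null. Now compose with $A\to S^\sigma$.

\textit{Step 3.} Let $i\ge1$ and suppose that $a^m$ is null on $U_{i+1}$. Then the restriction of $a^m$ to $U_i$ factors through the induced spectrum $U_i/U_{i+1}$. By Lemma~\ref{l:a}(1), $a^{m+1}$ is null on $U_i$. Starting from Step 2, we find that $a^{\nu(N)}$ is null on $U_1$. So it extends over $U_0/U_1=R_2^{\wedge N}$.
\end{proof}

\subsection{The Lower Bound}
From now on $H^*$ denotes cohomology modulo 2, and $\St$ is the Steenrod algebra. Let $V=H^*(S/2)$. The bottom cell gives a map of $\St$-modules $V^{\otimes M}\to\F$. As usual, a class in $\Ext^{s,t}$ is represented by a homomorphism that lowers degrees by $t$. The next proposition is proved in Section~\ref{s:calc}.

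\begin{proposition}\label{p:ext}
Let $n\ge1$ and $0\le s\le n$, and let $L$ be a finite $\St$-module concentrated in degrees from $-n$ to $n$. If $M\ge16^{s+1}n$, then the homomorphism
$$\Ext^{s,s}_\St(L,V^{\otimes M})\to\Ext^{s,s}_\St(L,\F)$$
is zero.
\end{proposition}

Let $J$ be the fiber of $S^0\to H\F$, and write $J^s$ for its $s$-th smash power. Let $T_s=S^0/J^s$. The spectra $T_s$ form the Adams tower of the sphere, with $T_0=0$ and $T_1=H\F$.

\begin{lemma}\label{l:step}
Let $n\ge1$, $0\le s\le k\le n$ and $n'\ge n+16^{s+1}n$. Let
$$g:R_2^{\wedge n'}\to S^k\wedge T_{k+2}$$
be a non-equivariant map whose projection to $S^k\wedge T_s$ is null. Then the restriction of $g$ to $R_2^{\wedge n}$ has null projection to $S^k\wedge T_{s+1}$.
\end{lemma}

\begin{proof}
Put $M=n'-n$. The restriction factors through $R_2^{\wedge n}\wedge(S/2)^{\wedge M}$. Let $Z$ be the smash product of $S^k$ with the Spanier--Whitehead dual of $R_2^{\wedge n}$. Its cohomology lies in degrees from $k-n$ to $k$. By duality, $g$ gives a map $(S/2)^{\wedge M}\to Z\wedge T_{k+2}$. By hypothesis this map lifts to $Z\wedge J^s/J^{k+2}$.

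The projection $z$ of the lift to $Z\wedge J^s/J^{s+1}$ is an element of $E_1^{s,s}$ in the Adams spectral sequence for maps $(S/2)^{\wedge M}\to Z$. It is a $d_1$-cycle, since $s+2\le k+2$. So it defines a class in $\Ext^{s,s}_\St(H^*Z,V^{\otimes M})$. By Proposition~\ref{p:ext}, the restriction of $z$ to the bottom cell is a $d_1$-boundary; for $s=0$ this means that it is zero. A $d_1$-boundary becomes null in $Z\wedge J^{s-1}/J^{s+1}$, and hence in $Z\wedge T_{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
The upper bound is Proposition~\ref{p:upper}. For the lower bound let $c=c(N)\ge1$ and $b=16^{c+2}$. Suppose, for a contradiction, that $N\ge c\,b^{(c+1)^2}$.

By the Thom isomorphism, $[S^0,S^{k\sigma}\wedge H\F]^G=H^k(BG)$. Multiplication by $a$ becomes multiplication by the generator $t$ of $H^*(BG)=\F[t]$. For $k\ge-1$, call an equivariant map
$$g:R_2^{\wedge n}\to S^{k\sigma}\wedge T_{k+2}$$
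\textit{detecting} if its restriction to $S^0$, projected to $S^{k\sigma}\wedge T_1$, is non-zero in $H^k(BG)$. The restriction of a detecting map to a smaller power of $R_2$ is detecting. Since $a^c$ extends over $R_2^{\wedge N}$, there is a detecting map with $k=c$ and $n=c\,b^{(c+1)^2}$. There is none with $k=-1$, because $H^{-1}(BG)=0$.

Let $g$ be detecting, with $0\le k\le c$ and $n=c\,b^i$, where $i\ge k+1$. Apply Lemma~\ref{l:step} to the underlying map of $g$ for $s=0,1,\ldots,k$, dividing the number of factors by $b$ each time. The hypotheses hold since $b\ge1+16^{c+1}$ and at least $c$ factors always remain. We find that the resulting equivariant map
$$R_2^{\wedge c\,b^{i-k-1}}\to S^{k\sigma}\wedge T_{k+1}$$
has null underlying map. By Lemma~\ref{l:a}(2) it equals $ag'$ for a map $g'$ into $S^{(k-1)\sigma}\wedge T_{k+1}$. The class of $g'$ in $H^{k-1}(BG)$, multiplied by $t$, is the class of $g$. So $g'$ is detecting.

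We do this for $k=c,c-1,\ldots,0$. This is possible because $\sum_{k=0}^c(k+1)\le(c+1)^2$. The result is a detecting map with $k=-1$, a contradiction. Therefore
$$N<c\,b^{(c+1)^2}\le16^{(c+2)^3},$$
which is the required inequality.
\end{proof}

\section{Embedding Dimension of Joins of Complexes}\label{s:embed}

For a simplicial complex $K$, the \textit{deleted product} $K^{\times2}_\Delta$ and the \textit{deleted join} $K^{*2}_\Delta$ are the unions of the products, respectively the joins, of pairs of disjoint simplices. In the join the empty simplex is allowed. Both are free $G$-complexes. If $\dim K=d\geq1$, then $\theta(K)\in H^{2d}(K^{\times2}_\Delta/G;\Z)$ is the pull-back of the generator of $H^{2d}(BG;\Z)$. Equivalently, it is the integral Bockstein of $t^{2d-1}$. It is also the primary obstruction to an equivariant map $K^{\times2}_\Delta\to S^{2d-1}$; see \cite{Mel09,Wu74}. A graph with non-zero obstruction is odd, by Kuratowski's theorem. So even complexes have dimension at least 2.

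We use the following standard facts, in which $CK$ is the cone over $K$.
\begin{itemize}
\item[(a)] There are equivariant homeomorphisms $(K*K')^{*2}_\Delta\cong K^{*2}_\Delta*(K')^{*2}_\Delta$ and $(CK)^{\times2}_\Delta\cong K^{*2}_\Delta$ \cite[Section 5.5]{Mat03}.
\item[(b)] The deleted product is an equivariant deformation retract of the space of ordered pairs of distinct points of $|K|$ \cite{Wu74}.
\item[(c)] If $K$ embeds into $\R^m$, then $\ind(K^{\times2}_\Delta)\le m-1$. Conversely, if this inequality holds and $2m\ge3\dim K+3$, then $K$ has a PL embedding into $\R^m$ \cite{Web67}.
\item[(d)] If $t^i\ne0$ on $Y/G$ and $t^j\ne0$ on $Y'/G$, then $t^{i+j+1}\ne0$ on $(Y*Y')/G$ \cite[Section 5]{Par21}.
\end{itemize}

We write $\lambda(K)$ for the stable index of $\widetilde{K^{*2}_\Delta}$.

\begin{lemma}\label{l:criterion}
We have $\lambda(K)\le\ind(K^{*2}_\Delta)+1\le e(CK)\le e(K)+1$. Conversely, if $\lambda(K)\le m+1$ and $2m\ge3\dim K+4$, then $K$ has a PL embedding into $\R^m$.
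\end{lemma}

\begin{proof}
The inequalities follow from Lemma~\ref{l:euler}, from (a) and (c), and from coning an embedding. For the converse, the deleted join has dimension at most $2\dim K+1\le2(m+1)-3$. By Lemma~\ref{l:euler} it maps equivariantly to $S^m$. By (a) and (c), the cone $CK$ has a PL embedding into $\R^{m+1}$. Taking the link of the apex gives a PL embedding of $K$ into $S^m$, and this embedding misses a point.
\end{proof}

\subsection{The Contribution of One Factor}

\begin{lemma}\label{l:factor}
Let $K$ have dimension $d\ge1$ and $\theta(K)\ne0$, and put $h=h(K)$.
\begin{enumerate}
\item The class $t^{h-1}$ is non-zero on $K^{*2}_\Delta/G$.
\item There is a unit-preserving map from $\widetilde{K^{*2}_\Delta}$ to $S^{h\sigma}$ if $K$ is odd, to $S^{h\sigma}\wedge R_2$ if $K$ is singly even, and to $S^{h\sigma}\wedge R_4$ if $K$ is doubly even.
\end{enumerate}
\end{lemma}

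\begin{proof}
Collapse each of the two copies of $K$ in the deleted join to a point. This gives an equivariant map $p:K^{*2}_\Delta\to S^0*K^{\times2}_\Delta$, where $S^0$ has the antipodal action. On the quotients, $p$ collapses one subcomplex of dimension $d$. So it is injective on cohomology in degrees at least $d+2$.

If $K$ is odd then $t^{2d}\ne0$ on the quotient of the deleted product. If $K$ is even then $t^{2d-1}\ne0$ there, since its Bockstein is non-zero. In both cases $t^{h-2}\ne0$ and $h-1\ge d+2$. Now (1) follows from (d).

If $K$ is odd, the deleted join maps equivariantly to $S^{2d+1}$ for dimension reasons, which gives (2). Suppose that $\theta(K)$ is divisible by $q\in\{2,4\}$. Choose an equivariant map from the $(2d-1)$-skeleton of $K^{\times2}_\Delta$ to $S^{2d-1}$. Its obstruction cocycle represents $\theta(K)$. By changing the map on the $(2d-1)$-cells we can change this cocycle by any coboundary. So we may assume that it is divisible by $q$.

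The boundary of each $2d$-cell is then mapped with degree divisible by $q$, and is therefore null-homotopic in $X_{2d,q}$. We obtain an equivariant map $K^{\times2}_\Delta\to X_{2d,q}$. Using $p$ we get $K^{*2}_\Delta\to S^0*X_{2d,q}$, and (2) follows from (\ref{e:model}).
\end{proof}

\subsection{Melikhov Complexes}
Let $d\ge2$ and let $K$ be the $d$-skeleton of the $(2d+2)$-simplex. Fix a $d$-simplex $\alpha$ of $K$. Let $\alpha'$ be obtained from $\alpha$ by removing a small open disk and attaching the closed disk again by a PL map of degree 2. The Melikhov complex $P$ is a triangulation of $K$ with $\alpha$ replaced by $\alpha'$. Its obstruction is non-zero and divisible by 2 \cite[Example 3.6]{Mel09}. The next lemma shows that for $P$ the model of Lemma~\ref{l:factor} loses nothing.

\begin{lemma}\label{l:mel}
There is an equivariant map $X_{2d+1,2}\to P^{*2}_\Delta$.
\end{lemma}

\begin{proof}
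The deleted join of $K$ is a $(2d+1)$-sphere \cite[Section 5.6]{Mat03}. Let $\beta$ be the face of the $(2d+2)$-simplex opposite to $\alpha$. The stars of the two copies of $\alpha$ in this sphere are the disjoint balls $\alpha*\partial\beta$ and $\partial\beta*\alpha$. The complement of their interiors is homotopy equivalent to either of its boundary spheres.

Let $Y\subset P*P$ be obtained by replacing these balls with $\alpha'*\partial\beta$ and $\partial\beta*\alpha'$. Up to homotopy, $Y$ is $S^{2d}$ with two cells attached by maps of degree $\pm2$. So $Y$ is $(2d-1)$-connected and $\pi_{2d}(Y)=\Z/2$. The first property gives an equivariant map $S^{2d}\to Y$. The second shows that it extends over $X_{2d+1,2}$.

Send a point $\mu x\oplus(1-\mu)y$ of $Y$ to the pair $(\mu x,(1-\mu)y)$ of points of the cone $CP$, whose apex has cone coordinate 0. These points are distinct, because $x\ne y$ whenever $0<\mu<1$. By (b) and (a) we obtain an equivariant map $Y\to P^{*2}_\Delta$.
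\end{proof}

\subsection{Proofs of the Embedding Results}

\begin{proof}[Proof of Theorem~\ref{t:embed}]
By (a), (d) and Lemma~\ref{l:factor}(1), the class $t^{w-1}$ is non-zero on $K^{*2}_\Delta/G$. Hence $\ind(K^{*2}_\Delta)\ge w-1$, and Lemma~\ref{l:criterion} gives statement (1).

Each factor satisfies $2h(K_i)\ge3(\dim K_i+1)+1$, because even complexes have dimension at least 2. Summing, we get $2w\ge3\dim K+4$. So the converse in Lemma~\ref{l:criterion} applies to every $m\ge w$. Let $k$ be the number of doubly even factors. By (a) and Lemma~\ref{l:factor}(2),
$$\lambda(K)\le w+\ell(R_4^{\wedge k}\wedge R_2^{\wedge n}).$$
By Proposition~\ref{p:four}, the last term is at most 1 if $n\le1$, and at most $1+c(n)$ in general. This proves statements (2) and (3).

Finally, let all the factors be Melikhov complexes. Their obstructions are divisible by 2, so the proof of Lemma~\ref{l:factor}(2) applies with $q=2$. Together with Lemma~\ref{l:mel}, it gives unit-preserving maps in both directions between $\widetilde{K^{*2}_\Delta}$ and $S^{w\sigma}\wedge R_2^{\wedge N}$. By Lemma~\ref{l:shift} we have $\lambda(K)=w+c(N)\ge w+1$. Both halves of Lemma~\ref{l:criterion} now apply, and
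\begin{equation}\label{e:exact}
e(CK)=e(K)+1=w+c(N).
\end{equation}
This proves statement (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:product}]
The product $(CP)^N$ is homeomorphic to $C(P^{*N})$. Apply (\ref{e:exact}) with $w=5N$, and then Theorem~\ref{t:growth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:defect}]
Take $Y=X^{*N}$ and $L=P^{*N}$ for a Melikhov complex $P$. Then
$$2\ind(Y)+1-\ind(Y*Y)=2e(L)+1-e(L*L)=2c(N)-c(2N).$$
Suppose this is less than $b$ for all $N$. Then $c(2^iN)-b\ge2^i(c(N)-b)$ for all $i$ and $N$. By Theorem~\ref{t:growth} we can choose $N$ with $c(N)>b$. But then $c(2^iN)$ grows linearly in $2^i$, contrary to the same theorem.
\end{proof}

\section{A Calculation Over the Steenrod Algebra}\label{s:calc}

It remains to prove Proposition~\ref{p:ext}. Let $\Gamma$ be the quotient Hopf algebra of $\St$ dual to $\F[\xi_1]\subset\St_*$. It is a divided power algebra. It has a basis $\gamma_0,\gamma_1,\ldots$, where $\gamma_i$ is the image of $Sq^i$, and $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$. We have $\Gamma=\F\otimes_B\St$, where $B$ is the normal Hopf subalgebra of $\St$ dual to $\St_*/(\xi_1)=\F[\xi_2,\xi_3,\ldots]$.

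\begin{lemma}\label{l:sparse}
Let $L$ be a finite $\St$-module. If $\Tor_s^\St(\Gamma,L)$ is non-zero in degree $m$, then $m=q+\Sigma$, where $L^q\ne0$ and $\Sigma$ is a sum of $2s$ numbers of the form $\pm2^j$ with $j\ge0$.
\end{lemma}

\begin{proof}
Since $\St$ is free over $B$, the group in question is $\Tor_s^B(\F,L)$. Filtering $L$ by degree reduces us to $L=\F$. The May spectral sequence for $\Ext_B(\F,\F)$ starts from a polynomial algebra on classes $h_{i,j}$, for $i\ge2$ and $j\ge0$ \cite[Section 3.2]{Rav04}. The class $h_{i,j}$ has cohomological degree 1 and internal degree $2^{i+j}-2^j$.
\end{proof}

\begin{lemma}\label{l:digits}
Let $l=1+4+\cdots+4^{2s}$. Every sum of $2s$ numbers of the form $\pm2^j$, with $j\in\Z$, differs from $l$ by at least $\frac12$.
\end{lemma}

\begin{proof}
Suppose that some such sum is closer, and that $k$ of its terms have negative exponent. The difference between $l$ and the sum of the other terms is an integer of absolute value less than $(k+1)/2$. So it is a sum of at most $k$ terms $\pm1$. Hence $l$ is a sum of at most $2s$ numbers $\pm2^j$ with $j\ge0$.

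Add the positive terms first, so that all partial sums are non-negative. Adding or subtracting a power of 2 complements one contiguous segment of binary digits. This increases the number of maximal runs of ones by at most one. So $l$ has at most $2s$ such runs. But it has $2s+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ext}]
Let $P_\bullet\to L$ be a minimal free resolution over $\St$. Each $P_j$ lies in degrees at least $-n$. Put $C_\bullet=\Gamma\otimes_\St P_\bullet$. The algebra $\St$ acts on $V$, and hence on $V^{\otimes M}$, through $\Gamma$. So a class in $\Ext^{s,s}_\St(L,V^{\otimes M})$ is represented by a $\Gamma$-linear map $z:C_s\to V^{\otimes M}$ that lowers degrees by $s$ and vanishes on boundaries.

Suppose the image of this class in $\Ext^{s,s}_\St(L,\F)$ is not zero. Then some $y\in C_s$ of degree $s$ has $z(y)=1^{\otimes M}$. By minimality,
$$\partial y=\sum_{0<j\le s+n}\gamma_jy_j$$
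for some $y_j\in C_{s-1}$. For $s=0$ we have $\partial y=0$.

Choose $r$ with $4n<2^r\le8n$. Let $l$ be as in Lemma~\ref{l:digits}, and put $i=2^rl-1$. The last $r$ binary digits of $i$ are ones, so $\gamma_i\gamma_j=0$ for $0<j<2^r$. Since $s+n<2^r$, the element $\gamma_iy$ is a cycle. Also $i<8n\cdot2\cdot16^s\le M$. By the Cartan formula,
$$z(\gamma_iy)=Sq^i(1^{\otimes M})\ne0,$$
as it is the sum of all basis elements of $V^{\otimes M}$ of degree $i$. So $\gamma_iy$ is not a boundary, and $\Tor_s^\St(\Gamma,L)$ is non-zero in degree $s+i$.

By Lemma~\ref{l:sparse} we can write $s+i=q+\Sigma$ with $|q|\le n$. Then
$$|2^rl-\Sigma|=|q+1-s|\le2n<2^{r-1}.$$
Dividing by $2^r$ contradicts Lemma~\ref{l:digits}.
\end{proof}

\section{Discussion}

\subsection{Cohomological Obstructions}
Step 1 in the proof of Proposition~\ref{p:upper} shows that the map $S^0\to MU\wedge S^\sigma$ given by $a$ extends over $R_2^{\wedge N}$ for every $N$. There is also a unit-preserving map $R_4\to R_2$. So for every join $K$ as in Theorem~\ref{t:embed}, the Euler class of $(w+1)\sigma$ on the deleted join vanishes in complex cobordism. The Euler classes of the deleted join in ordinary cohomology, in complex $K$-theory and in complex cobordism therefore all permit an embedding into $\R^w$. For long joins of Melikhov complexes they miss the embedding dimension by an arbitrarily large amount.

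\subsection{Open Questions}
The main question is the order of growth of $c(N)$. We have made no attempt to optimize the exponent $1/3$. Does $c(N)$ grow like a power of $\log N$, or like a power of $N$? By Proposition~\ref{p:upper}, any lower bound for $c$ is also a lower bound for the Hopkins--Smith function $\nu$.

The embeddings in Theorem~\ref{t:embed}(2) come from a short argument, and it would be interesting to see them geometrically, as was done in \cite{Mel22} for two factors. Finally, the behavior in Corollary~\ref{c:product} does not occur for connected graphs. Can it occur for a 2-dimensional polyhedron, or for a closed manifold?

\begin{thebibliography}{99}

\bibitem{BKK02}
M.~Bestvina, M.~Kapovich, and B.~Kleiner.
\newblock Van Kampen's embedding obstruction for discrete groups.
\newblock {\em Invent. Math.}, 150:219--235, 2002.

\bibitem{Cso05}
P.~Csorba.
\newblock {\em Non-tidy spaces and graph colorings}.
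\newblock PhD thesis, ETH Z\"urich, 2005.

\bibitem{Dan26}
H.~R. Daneshpajouh.
\newblock On a weak form of the topological Hedetniemi conjecture.
\newblock arXiv:2608.24487, 2026.

\bibitem{Dav81}
D.~M. Davis.
\newblock An infinite family in the cohomology of the Steenrod algebra.
\newblock {\em J. Pure Appl. Algebra}, 21:145--150, 1981.

\bibitem{DHS88}
E.~S. Devinatz, M.~J. Hopkins, and J.~H. Smith.
\newblock Nilpotence and stable homotopy theory I.
\newblock {\em Ann. of Math.}, 128:207--241, 1988.

\bibitem{GG21}
R.~Gomes and G.~Granja.
\newblock The cohomological index of free $\Z/p$-actions is not additive with respect to join.
\newblock {\em Topology Appl.}, 291:107612, 2021.

\bibitem{Gru69}
B.~Gr\"unbaum.
\newblock Imbeddings of simplicial complexes.
\newblock {\em Comment. Math. Helv.}, 44:502--513, 1969.

\bibitem{Hop02}
M.~J. Hopkins.
\newblock Algebraic topology and modular forms.
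\newblock In {\em Proceedings of the ICM, Beijing 2002}, Vol.~I. arXiv:math/0212397.

\bibitem{KW07}
J.~R. Klein and E.~B. Williams.
\newblock Homotopical intersection theory, I.
\newblock {\em Geom. Topol.}, 11:939--977, 2007. arXiv:math/0512479.

\bibitem{Mat18}
A.~Mathew.
\newblock Examples of descent up to nilpotence.
\newblock In {\em Geometric and Topological Aspects of the Representation Theory of Finite Groups}, Springer, 2018. arXiv:1701.01528.

\bibitem{Mat03}
J.~Matou\v{s}ek.
\newblock {\em Using the Borsuk--Ulam Theorem}.
\newblock Springer, 2003.

\bibitem{Mel09}
S.~A. Melikhov.
\newblock The van Kampen obstruction and its relatives.
\newblock {\em Proc. Steklov Inst. Math.}, 266:142--176, 2009.

\bibitem{Mel22}
S.~A. Melikhov.
\newblock Embeddability of joins and products of polyhedra.
\newblock arXiv:2210.04015, 2022.

\bibitem{Par21}
S.~Parsa.
\newblock Instability of the Smith index under joins and applications to embeddability.
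\newblock arXiv:2103.02563, 2021.

\bibitem{Rav84}
D.~C. Ravenel.
\newblock Localization with respect to certain periodic homology theories.
\newblock {\em Amer. J. Math.}, 106:351--414, 1984.

\bibitem{Rav04}
D.~C. Ravenel.
\newblock {\em Complex Cobordism and Stable Homotopy Groups of Spheres}.
\newblock AMS Chelsea, second edition, 2004.

\bibitem{Sko03}
M.~Skopenkov.
\newblock Embedding products of graphs into Euclidean spaces.
\newblock {\em Fund. Math.}, 179:191--198, 2003.

\bibitem{Web67}
C.~Weber.
\newblock Plongements de poly\`edres dans le domaine m\'etastable.
\newblock {\em Comment. Math. Helv.}, 42:1--27, 1967.

\bibitem{Wu74}
W.~Wu.
\newblock {\em A Theory of Imbedding, Immersion, and Isotopy of Polytopes in a Euclidean Space}.
\newblock Science Press, 1974.

\end{thebibliography}

\end{document}
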